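\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Prob}[theorem]{Question}
\newtheorem{claim}{Claim}
\newtheorem*{main}{Main Theorem}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{Generic groups and recognition of finite groups by their power graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite group is recognizable if its power graph determines it up to isomorphism among all finite groups. We prove that almost no finite group is recognizable, and we find how much must be added to a typical group to make it so. For almost every group $P$, the smallest recognizable split extension $M\rtimes P$ has $\log|M|=\Theta(\sqrt{\log|P|})$. It follows that the number of recognizable groups of order at most $N$, and the number of power graphs on at most $N$ vertices, are both $2^{(2/27+o(1))(\log_2N)^3}$, like the number of all groups. We also prove that the power graph of a centreless group determines its direct decompositions. In particular, every direct product of non-abelian simple groups is recognizable.
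\end{abstract}

\section{Introduction}

A graph associated with a group is useful to the extent that the group can be read from it. The power graph $\mathcal{P}(G)$ of a finite group $G$ has vertex set $G$, and two distinct vertices are joined when one is a power of the other. Cameron \cite{Cam} showed that $\mathcal{P}(G)$ determines the directed power graph. Bubboloni and Pinzauti \cite{BP} repaired a step of his proof and turned it into an algorithm. Behind those results lies what Cameron calls the basic question: to what extent does $\mathcal{P}(G)$ determine $G$ itself?

We call $G$ \emph{recognizable} if $\mathcal{P}(H)\cong\mathcal{P}(G)$ implies $H\cong G$, for every finite group $H$. The known results concern particular families. Simple groups, symmetric groups and automorphism groups of sporadic groups are recognizable \cite{MRS}, the simple case resting on \cite{VGM}. On the other hand, all groups of exponent $p$ and given order have the same power graph \cite{CG}, and further examples appear in \cite{MS}. To our knowledge, neither the behaviour of a typical group nor the growth of the number of recognizable groups has been determined.

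All our groups are finite and all logarithms are to base $2$. Let $g(N)$ be the number of isomorphism classes of groups of order at most $N$. A property holds for \emph{almost every} group if the proportion of those classes having it tends to $1$ as $N\to\infty$.

\begin{main}
Almost every finite group $P$ has the following properties, where $n=\log|P|$.
\begin{enumerate}
\item[$(i)$] At least $|P|^{1/4}$ pairwise non-isomorphic groups have the same power graph as $P$.
\item[$(ii)$] No split extension $M\rtimes P$ with $|M|\le 2^{\sqrt n/9}$ is recognizable.
\item[$(iii)$] Some split extension $M\rtimes P$ with $|M|\le 2^{30\sqrt n}$ is recognizable.
\end{enumerate}
\end{main}

Thus the number $r(N)$ of recognizable groups of order at most $N$ is $o(g(N))$. Nevertheless, on the logarithmic scale the power graph loses nothing. By the work of Higman, Sims and Pyber \cite{Hig,Sims,Pyb},
\begin{equation}\label{HSP}
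\log g(N)=\left(\tfrac{2}{27}+o(1)\right)(\log N)^3,
\end{equation}
and we deduce the same formula for $r(N)$ and for the number of power graphs (Corollary \ref{count}).

A recent theorem of Su and Xia \cite{SX} (see also \cite{LQ}) reduces statements about almost every group to $2$-groups of class two. These are typically described by quadratic maps over $\F_2$ (Section \ref{sec-gen}). Translating the quadratic map changes the group but not its power graph, and this operation survives in every small split extension (Section \ref{sec-twist}). For $(iii)$ we use the common neighbourhoods of elements of order $3$, in the spirit of the neighbourhood closure of \cite{BP}. They give subgroups in \emph{every} group with the given power graph, and in a suitable extension there are enough of them to recover the multiplication (Section \ref{sec-rec}).

The translation depends on a large centre. In Section \ref{sec-prod} we turn to arbitrary centreless groups and prove that their direct factors are determined by the power graph. This extends the recognition of the non-abelian simple groups to all their direct products.

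\section{Notation and basic facts}

\begin{definition}\rm
A \emph{companion} of a group $G$ is a group $H$ on the same underlying set such that every element generates the same subset in $G$ as in $H$.
\end{definition}

Groups with isomorphic power graphs have isomorphic directed power graphs \cite{Cam,BP}. Hence $G$ is recognizable if and only if all its companions are isomorphic to $G$. The following facts will be used freely.

\begin{lemma}
Let $H$ be a companion of $G$. Then $G$ and $H$ have the same identity and the same element orders. Two elements of coprime orders commute in $G$ if and only if they commute in $H$. An element of order dividing $4$ has the same square in $G$ and in $H$.
\end{lemma}
\begin{proof}
The first statement is clear. Elements of coprime orders commute exactly when they lie in a common cyclic subgroup. The square of an element $x$ of order $4$ is the only involution in $\langle x\rangle$.
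\end{proof}

Let $V,W$ be $\F_2$-spaces of dimensions $d,e$. A map $Q:V\to W$ is \emph{quadratic} if its \emph{polarization} $B(x,y)=Q(x+y)+Q(x)+Q(y)$ is bilinear. If $W=\F_2$, we speak of a quadratic form. There are $2^{ed(d+1)/2}$ quadratic maps, and every alternating $B$ is the polarization of $2^{de}$ of them.

Choose a bilinear $f$ with $f(x,x)=Q(x)$, and let $P_Q$ be the set $V\times W$ with product
\[(x,w)(y,w')=(x+y,\,w+w'+f(x,y)).\]
In $P_Q$ squares are given by $Q$ and commutators by $B$. We recall two standard facts. Every central extension of $V$ by $W$ has a quadratic squaring map, which determines it up to an isomorphism inducing the identity on $V$ and $W$. Consequently, for maps whose values span $W$, the isomorphism classes of the groups $P_Q$ correspond to the orbits of $GL(V)\times GL(W)$.

\section{Generic groups}\label{sec-gen}

\subsection{Random quadratic maps}

We call $(d,e)$ \emph{admissible} if $d/3\le e\le 0.55\,d$. A pair $(\sigma,\tau)\in GL(V)\times GL(W)$ \emph{preserves} $B$ if $B(\sigma x,\sigma y)=\tau B(x,y)$ for all $x,y$.

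\begin{definition}\rm
A quadratic map $Q$, and the group $P_Q$, are \emph{generic} if $(d,e)$ is admissible and the following hold.
\begin{itemize}
\item[(G1)] Every $w\in W$ has at least $2^{d-e-1}$ preimages under $Q$.
\item[(G2)] For every $0\ne\lambda\in W^*$, the form $\lambda B$ has rank greater than $3d/5$.
\item[(G3)] Every quadratic form which is constant on the fibres of $Q$ is $\lambda Q$ for some $\lambda\in W^*$.
\item[(G4)] If $(\sigma,\tau)$ preserves $B$, then $\sigma=1$.
\item[(G5)] Every subspace of $V$ of codimension at most $d/50$ contains some $a\neq0$ with $Q(a)=0$.
\end{itemize}
\end{definition}

By (G2) the values of $B$ span $W$. By (G4) the radical of $B$ is zero, since a transvection in the direction of a radical vector would preserve $B$. So $W$ is both the derived subgroup and the centre of a generic $P_Q$.

Estimates like the first one below are known \cite{BLQR}. We include a short proof for our range.

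\begin{lemma}\label{random}
Let $Q$ be uniformly random, and let $d\to\infty$ with $(d,e)$ admissible.
\begin{enumerate}
\item[$(i)$] The expected number of pairs $(\sigma,\tau)$ with $\sigma\ne1$ which preserve $B$ tends to $0$.
\item[$(ii)$] The probability that $Q$ is generic tends to $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$ Given $\sigma\ne1$, choose $s$ maximal such that some $x_1,\sigma x_1,\dots,x_s,\sigma x_s$ are independent, and let $X$ be their span. Then $s\geq1$, and $\sigma y\in X+\langle y\rangle$ for every $y$. So $\sigma$ is specified by the vectors $x_i,\sigma x_i,\sigma^2x_i$, and by $2s+1$ bits for each basis vector of a complement of $X$. This leaves at most $2^{6sd}$ maps $\sigma$ for each $s$.

Let $t=\min(s,\lfloor d/4\rfloor)$ and let $X_t$ be the span of the first $t$ pairs. Take a basis $(y_j)$ of a common complement of $X_t$ and $\sigma^{-1}X_t$, and put $\nu=t(d-2t)$. The $2\nu$ bivectors $x_i\wedge y_j$ and $\sigma x_i\wedge\sigma y_j$, with $i\le t$, are independent, because modulo $\Lambda^2X_t$ they give a basis of $X_t\otimes V/X_t$. Hence a given $(\sigma,\tau)$ preserves $B$ with probability at most $2^{-e\nu}$. For large $d$ we have $\nu\ge d-2$ and $\nu\ge sd/5$, whence $\nu-e\ge0.4\nu\ge0.08\,sd$. There are at most $2^{e^2}$ maps $\tau$, so the expectation is at most $\sum_{s\ge1}2^{sd(6-0.08e)}\to0$.

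\smallskip
$(ii)$ Part $(i)$ takes care of (G4).

For (G1), note that three distinct points of $V$ are affinely independent. Given four distinct non-zero vectors, a product of two affine functions can therefore be $1$ at any one of them, and $0$ at the other three and at the origin. Hence the values $Q(x)$, $x\neq0$, are uniform and $4$-wise independent. The number of non-zero preimages of $w$ has mean $\mu=(2^d-1)2^{-e}$ and fourth central moment at most $\mu+3\mu^2$. It is thus at most $\mu/2$ with probability $O(\mu^{-2})$, and $2^e\mu^{-2}\to0$.

For (G2), there are fewer than $4\cdot2^{k(d-k)}$ subspaces of dimension $k$. Each lies in the radical of a random alternating form with probability $2^{-k(d-k)-\binom k2}$. So a random alternating form has rank at most $3d/5$ with probability at most $2^{-0.08d^2+O(d)}$, and we sum over $\lambda$.

For (G3), apply the last estimate to the seven independent forms $b+\lambda_iB$, where $b$ is a fixed alternating form and $\lambda_1,\dots,\lambda_7$ are linearly independent. There are at most $2^{d^2/2+7e}$ choices of those data, and $7\cdot0.08>1/2$. So we may assume that, for every $b$, at most $64$ functionals $\lambda$ satisfy $\operatorname{rank}(b+\lambda B)\le3d/5$. By (G2), at most one satisfies $\operatorname{rank}(b+\lambda B)\le3d/10$.

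Let now $q$ be a quadratic form constant on the fibres of $Q$, with polarization $b$. Write $(-1)^q=\varphi\circ Q$ with $\varphi:W\to\{\pm1\}$, and let $\beta(\lambda)$ be the mean of $(-1)^{q+\lambda Q}$ over $V$. Fourier expansion of $\varphi$ gives $1=\sum_\lambda\hat\varphi(\lambda)\beta(\lambda)$, with $\sum_\lambda\hat\varphi(\lambda)^2=1$. Hence $\sum_\lambda\beta(\lambda)^2\ge1$. By the usual evaluation of quadratic Gauss sums, $\beta(\lambda)^2\le2^{-\operatorname{rank}(b+\lambda B)}$, and $\beta(\lambda)^2\le1/4$ unless $q=\lambda Q$. If $q$ were not of the form $\lambda Q$, we would get
\[1\le \tfrac14+64\cdot2^{-3d/10}+2^{e-3d/5},\]
which is false for large $d$.

For (G5), fix a subspace $L=L_1\oplus L_2$ of codimension $\lfloor d/50\rfloor$, where $L_2$ has a basis $(t_j)$ of size $\lceil d/10\rceil$. Given $Q|_{L_1}$, the affine maps $x\mapsto B(x,t_j)+Q(t_j)$ on $L_1$ are independent and uniform. For each $j$, the values $Q(x+t_j)$, $x\in L_1$, are then uniform and pairwise independent. By Chebyshev's inequality, none of them is zero with probability at most $2^{e-\dim L_1}\le2^{-0.3d}$. So $L$ violates (G5) with probability at most $2^{-0.03d^2}$, and there are at most $2^{0.02d^2}$ choices of $L$.
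\end{proof}

\subsection{Almost every group is generic}

\begin{theorem}[Su and Xia \cite{SX}]\label{SX}
Almost every finite group is a $2$-group of nilpotency class two.
\end{theorem}

The passage from Theorem \ref{SX} to the form we need is a count in the style of \cite{Hig}.

\begin{prop}\label{almost}
There are at least $2^{\frac2{27}n^3-\frac49n^2-O(n)}$ generic groups of order $2^n$, up to isomorphism. Almost every finite group is generic.
\end{prop}
\begin{proof}
Put $F(d,e)=ed(d+1)/2-d^2-e^2$. If $d+e=t$ and $d=2t/3+\delta$, then
\begin{equation}\label{F}
F(d,e)=\tfrac2{27}t^3-\tfrac49t^2-\tfrac12\delta^2(t+\delta)+O(t|\delta|)\le\tfrac2{27}t^3-\tfrac49t^2+O(t).
\end{equation}
Let $(d,e)$ be admissible. The group $GL(V)\times GL(W)$ has order $\Theta(2^{d^2+e^2})$, and a pair $(1,\tau)$ with $\tau\ne1$ fixes no map whose values span $W$. So Lemma \ref{random} and the orbit-counting lemma give the following numbers of orbits, among maps whose values span $W$:
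\begin{itemize}
\item $\Theta(2^{F(d,e)})$ for generic quadratic maps;
\item $o(2^{F(d,e)})$ for non-generic quadratic maps;
\item $O(2^{F(d,e)-de})$ for alternating maps.
\end{itemize}
Taking $|\delta|\le1$ proves the first statement.

By Theorem \ref{SX}, it remains to show that the non-generic groups $G$ of order $2^n$ and class two are negligible compared with the generic ones. Let $Z=[G,G]$ have rank $e$ and order $2^{e+v}$. Write $G/Z=\langle x_1Z\rangle\times\dots\times\langle x_dZ\rangle$, with factors of orders $2^{a_i}>1$ and $\sum a_i=d+u$. Let $k\le\min(u,d)$ be the number of $i$ with $a_i\ge2$, and let $w=u+v=n-d-e$.

There are $2^{O(n)}$ choices for $Z$ and the $a_i$. The group is then determined by the commutators $[x_i,x_j]$, whose orders divide $2^{\min(a_i,a_j)}$, and by the elements $x_i^{2^{a_i}}$ modulo $2^{a_i}$-th powers in $Z$. So the logarithm of the number of groups with given parameters is at most
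\begin{equation}\label{crude}
e\,d(d+1)/2+v\,k(k+1)/2+O(n).
\end{equation}
If $w>n-3$, this is $O(n)$. If $3\le w\le n-3$, the inequality of the arithmetic and geometric means bounds it by
\[\tfrac2{27}\left((n-w+\tfrac12)^3+(w+\tfrac12)^3\right)+O(n)\le\tfrac2{27}n^3-\tfrac59n^2+O(n).\]
Both cases are negligible.

Let $w\le2$. Then $v=0$, because either $k\le1$ and all commutators have order at most $2$, or $k=u=2$. If $(d,e)$ is not admissible, \eqref{crude} is at most $(2/27-\varepsilon)n^3$ for a fixed $\varepsilon>0$ and large $n$. So let $(d,e)$ be admissible. If $w=0$, then $G=P_Q$ and the orbit counts above apply.

Finally let $w\in\{1,2\}$. Commutation is an alternating map on $G/\Phi(G)$ whose values span $Z$, and we fix a representative of its orbit. There are $2^{O(n)}$ choices for the images of the $k\le2$ generators with $a_i\ge2$, and for the subspace of codimension $k$ spanned by the other generators. The latter may be taken to lift any prescribed basis of that subspace. With $2^{de}$ choices for the powers, we obtain at most $2^{F(d,e)+O(n)}$ groups. Since $d+e\le n-1$, this is negligible by \eqref{F}.
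\end{proof}

\section{Groups with the same power graph}\label{sec-twist}

Let $Q$ be generic and $Q(a)=0$. We define the \emph{translate}
\[Q_a(x)=Q(x+a)=Q(x)+B(a,x).\]
It is a quadratic map with the same polarization $B$. We write $P=P_Q$ and $P_a=P_{Q_a}$.

\begin{lemma}\label{distinct}
The groups $P_a$ are pairwise non-isomorphic. Every subgroup of $P_a$ of index at most $2^{d/50}$ has derived subgroup $W$.
\end{lemma}
\begin{proof}
An isomorphism $P_a\to P_b$ induces a pair $(\sigma,\tau)$ preserving $B$. By (G4), $\sigma=1$, and then $\tau=1$ because the values of $B$ span $W$. Thus $Q_a=Q_b$, so $a+b$ is in the radical of $B$ and $a=b$. For the second statement, (G2) shows that no $\lambda B$ with $\lambda\ne0$ vanishes on a subspace of codimension at most $d/50$.
\end{proof}

\begin{lemma}\label{twist}
Let $V$ act on a group $M$, and let $a$ act trivially. Then $G=M\rtimes P$ and $G_a=M\rtimes P_a$, formed through that action, have isomorphic power graphs.
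\end{lemma}
\begin{proof}
Put $\ell=B(a,\cdot)$ and choose a bilinear $h:V\times V\to W$ with $h(x,x)=\ell(x)$. Write $\bar g$ for the image of $g\in G$ in $V$. The subgroup $W$ is central in $G$, and we can realize $G_a$ on the set $G$, with product $g_1g_2\,h(\bar g_1,\bar g_2)$. The $k$-th power of $g$ in $G_a$ is then
\[g^{[k]}=g^k\,\ell(\bar g)^{\binom k2}.\]
Let $\alpha\in P$ be a preimage of $a$. Then $\alpha^2=1$, and $[\alpha,g]=\ell(\bar g)$ for every $g\in G$. Hence $(g\alpha)^k=g^{[k]}\alpha^k$ in $G$.

Define a bijection $\psi:G_a\to G$ by $\psi(g)=g$ if $\bar g\in\{0,a\}$, and $\psi(g)=g\alpha$ otherwise. In the first case $\ell(\bar g)=0$, so $\psi(g^{[k]})=g^k$. In the second case the image of $g^{[k]}$ in $V$ is $\bar g$ for odd $k$ and $0$ for even $k$, so $\psi(g^{[k]})=g^{[k]}\alpha^k$. Thus $\psi(g^{[k]})=\psi(g)^k$ for all $g$ and $k$.
\end{proof}

\begin{theorem}\label{lower}
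Let $P$ be generic and $(\log|M|)^2\le d/50$. Then no split extension $G=M\rtimes P$ is recognizable.
\end{theorem}
\begin{proof}
Since $M$ is generated by at most $\log|M|$ elements, $|\mathrm{Aut}(M)|\le2^{d/50}$. By Lemma \ref{distinct}, $C_P(M)$ contains $W$. So $P$ acts through $V$, with a kernel of codimension at most $d/50$. By (G5) that kernel contains a non-zero $a$ with $Q(a)=0$. By Lemma \ref{twist}, $\mathcal{P}(G)\cong\mathcal{P}(G_a)$.

Assume, by contradiction, that $G\cong G_a$. Restricting an isomorphism to $P$ and projecting onto $P_a$, we obtain $\theta:P\to P_a$ whose image has index at most $|M|\le2^{d/50}$. By Lemma \ref{distinct}, $\theta$ maps $W=[P,P]$ onto $W$. Hence $\ker\theta$ meets $[P,P]$ trivially, and so it is central. As $Z(P)=W$, the map $\theta$ is an isomorphism, contrary to Lemma \ref{distinct}.
\end{proof}

\section{The reconstruction of the group}\label{sec-rec}

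\subsection{A rigid module}

Let $d$ be large, $m=\lceil\sqrt{2d}\,\rceil$, $A=\F_4^{\,m}$ and $T_0=\F_4^{\,3m}$. There is an $\F_2$-linear map $\rho:V\to\mathrm{Hom}_{\F_4}(T_0,A)$ with the following properties.
\begin{itemize}
\item[(a)] If $x,y\in V$ and $z\notin\langle x,y\rangle$, then $\rho(z)$ does not vanish on $\ker\rho(x)\cap\ker\rho(y)$.
\item[(b)] If $0\ne t\in T_0$, then the vectors $\rho(x)t$, for $x\in V$, span $A$ over $\F_4$.
\end{itemize}
Indeed, a random $\rho$ violates (a) with probability at most $2^{3d}4^{-m^2}\le2^{-d}$, and (b) with probability at most $4^{4m-d}$.

Put $\tilde V=V\oplus\langle e_1,e_2\rangle$, $T=T_0\oplus A\oplus A$ and $U=T\oplus A$. From now on, $A\le U$ means the last summand. For $y=x+\varepsilon_1e_1+\varepsilon_2e_2\in\tilde V$, define $N_y:U\to A$ by
\[N_y(t,a_1,a_2,a)=\rho(x)t+\varepsilon_1a_1+\varepsilon_2a_2.\]
Since $N_yN_z=0$, the rule $y\mapsto1+N_y$ makes $U$ an $\F_4\tilde V$-module. Note that $|U|=2^{12m}$.

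\begin{lemma}\label{module}
We have $C_U(\tilde V)=A$, and the $\F_4\tilde V$-module $U$ is indecomposable. If $Y\le\tilde V$ has dimension at most $2$, then the pointwise stabilizer of $C_U(Y)$ in $\tilde V$ is $Y$. In particular, $U$ is faithful.
\end{lemma}
\begin{proof}
The first assertion follows from (b). Let $U=U_1\oplus U_2$ be a decomposition. Then $C_U(e_1,e_2)=T_0\oplus A$ decomposes accordingly, so one summand, say $U_1$, contains a vector of $T_0\oplus A$ outside $A$. By (b), $A\le U_1$. Thus $\tilde V$ has no non-zero fixed vector in $U_2$, and $U_2=0$.

Let $z$ fix $C_U(Y)$ pointwise. Testing on vectors $(0,a_1,a_2,0)$ shows that $z\in Y+V$, so we may assume $z\in V$. If $t\in T_0$ is killed by $\rho(Y\cap V)$, we can solve for $a_1,a_2$ so that $(t,a_1,a_2,0)\in C_U(Y)$. Hence $\rho(z)t=0$ for all such $t$, and $z\in Y\cap V$ by (a).
\end{proof}

The next lemma says that $U$ is determined by its partitions into cosets of fixed spaces. Its proof uses the classical idea of recovering a group from a $3$-net.

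\begin{lemma}\label{rigid}
Let $U'$ be an $\F_2[\tilde V\times\langle c\rangle]$-module, where $c$ has order $3$ and $C_{U'}(c)=0$. Assume that there is a bijection $\beta:U\to U'$, with $\beta(0)=0$, such that
\[u_1-u_2\in C_U(y)\iff\beta(u_1)-\beta(u_2)\in C_{U'}(y)\]
for all $y\in\tilde V$ and $u_1,u_2\in U$. Then $U'\cong U$, where $c$ acts on $U$ as one of the two scalars of order $3$.
\end{lemma}
\begin{proof}
Let $N'_y$ be the endomorphism $y-1$ of $U'$. These maps commute and have square zero, and $N'_{y+z}=N'_y+N'_z+N'_yN'_z$. The hypothesis gives bijections $\beta_y:N_yU\to N'_yU'$, with $\beta_y(0)=0$, such that $N'_y\beta(u)=\beta_y(N_yu)$.

Take $y=x+e_1$, with $x\in V$, and $z=e_2$. The map $(N_y,N_z)$ is onto $A\times A$, so $(N'_y,N'_z)$ is onto $N'_yU'\times N'_zU'$. In particular $N'_yU'=N'_y(\ker N'_z)$, and therefore $N'_zN'_y=0$. It follows that
\[\beta_{y+z}(a+a')=\beta_y(a)+\beta_z(a')\qquad\text{for all }a,a'\in A.\]
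Setting $a$ or $a'$ equal to $0$, we find that $\beta_y=\beta_z$, and that $\alpha=\beta_{e_2}$ is additive.

The elements $x+e_1$ and $e_2$ generate $\tilde V$. For each of them $N'_y$ has image $\alpha(A)$, and hence kills $\alpha(A)$. So $y\mapsto N'_y$ is additive, and $N'_y\beta(u)=\alpha(N_yu)$ for all $y\in\tilde V$.

Let $\gamma:U\to U'$ be the $\F_2$-linear map which agrees with $\alpha$ on $A$ and with $\beta$ on an $\F_2$-basis of $T$. Then $N'_y\gamma=\gamma N_y$. The kernel of $\gamma$ is a submodule meeting $C_U(\tilde V)=A$ trivially, so $\gamma$ is an isomorphism of $\F_2\tilde V$-modules.

Finally, $c$ makes $U'$ an $\F_4\tilde V$-module. Extending scalars in $\gamma$ gives $U'\oplus\overline{U'}\cong U\oplus\overline U$, where the bar denotes the Galois twist. As $U$ is indecomposable, the Krull--Schmidt theorem yields $U'\cong U$ or $U'\cong\overline U$.
\end{proof}

\subsection{A recognizable extension}

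Let $P=P_Q$ be generic, and put $\tilde P=P\times\langle e_1,e_2\rangle$. Then $\tilde P/W=\tilde V$, and the squaring map $\tilde Q$ of $\tilde P$ is $Q$ composed with the projection onto $V$. So $\tilde Q$ is surjective and satisfies (G3).

For $i=1,2$, let $U_i$ be a copy of $U$, and let $D_i$ be a group of order $3$ acting by scalars on $U_i$ and trivially on $U_{3-i}$. Define
\[G(P)=(U_1\times U_2)\rtimes(\tilde P\times D_1\times D_2),\]
where $\tilde P$ acts on each $U_i$ through $\tilde V$. Then $G(P)=M\rtimes P$, with $|M|=36\cdot2^{24m}$.

\begin{theorem}\label{upper}
If $P$ is generic and $d$ is large, then $G(P)$ is recognizable.
\end{theorem}
\begin{proof}
Let $G=G(P)$ and let $H$ be a companion of $G$. The set $S=U_1U_2\tilde P$ of all $2$-elements has size $|H|/9$, so it is a normal Sylow subgroup of $H$ too. The Sylow $3$-subgroups of $H$ are elementary abelian of order $9$. For a subgroup $D$ of order $3$, the set $S(D)=C_S(D)$ is the same in $G$ and $H$. Hence \emph{every intersection of sets $S(D)$ is a subgroup of both groups}.

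Let $\D_i$ be the conjugacy class of $D_i$ in $G$. Note that $U_1\times U_2$ is transitive on $\D_1\times\D_2$.

\begin{claim}\rm
$\D_1$ and $\D_2$ are conjugacy classes of $H$.
\end{claim}
In either group, Sylow's theorem shows that the subgroups of order $3$ form four classes, one for each subgroup of order $3$ of the quotient by $S$. The class of $D$ has size $|S:S(D)|$. In $G$ that size is $|U|$ for $D\in\D_1\cup\D_2$, and $|U|^2$ otherwise. Hence $\D_1\cup\D_2$ is a union of two classes of $H$ of size $|U|$.

If $D\in\D_1$ and $D'\in\D_2$, then $|S(D)\cap S(D')|=|\tilde P|$. If $D,D'$ lie in the same $\D_i$, then $|S(D)\cap S(D')|\ge|U||\tilde P|/|A|>|\tilde P|$, because the orbits of $\tilde V$ on $U$ have size at most $|A|$. So $H$ preserves the partition $\{\D_1,\D_2\}$. The stabilizer $H_0$ of $\D_1$ has index at most $2$ and contains $N_H(D_1)$. The Frattini argument, applied to the normal subgroup $H_0\cap SD_1$, gives $H_0=H$. This proves the claim.

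\smallskip
A Sylow $3$-subgroup of $H$ contains a member of each $\D_i$. After transporting the multiplication of $H$ by an inner automorphism of $G$, we may thus assume that $D_1$ and $D_2$ commute in $H$. Observe that $\tilde P=S(D_1)\cap S(D_2)$ is a subgroup of $H$.

\begin{claim}\rm
$H=(U_1'\times U_2')\rtimes(\tilde P\times D_1\times D_2)$, where $U_i'$ is normal and elementary abelian of order $|U|$, is centralized by $W$ and $D_{3-i}$, and has $C_{U_i'}(D_i)=1$.
\end{claim}
Put $B_i=\bigcap_{D\in\D_{3-i}}S(D)$. Since $U$ is faithful, $B_i=U_i\times W$ in $G$. In $H$, the set $B_i$ is a normal subgroup of exponent $2$, and $B_i\cap S(D_i)=W$. By coprime action, $B_i=U_i'\times W$ in $H$, where $U_i'=[B_i,D_i]$. The subgroup $U_i'$ is normalized by $\tilde P$, $D_1$ and $D_2$.

Now $B_1$ centralizes the normal closure of $D_2$ in $H$, which contains $U_2'$. Moreover $B_1\cap B_2=W$. So $U_1'$ and $U_2'$ generate their direct product. That product has no non-trivial element fixed by $D_1D_2$, and so it meets $\tilde P$ trivially. The claim follows by comparing orders.

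\smallskip
For $Y\le\tilde V$ of dimension at most $2$, let $P_Y$ be its preimage in $\tilde P$, computed in $G$. Let $S_Y$ be the intersection of those $S(D)$, with $D\in\D_2$, which contain $P_Y$. For $u\in U_2$ we have $S(D_2)\cap S(D_2^u)=U_1C_{\tilde P}(u)$ in $G$. Hence Lemma \ref{module} gives $S_Y=U_1P_Y$ in $G$. In particular, $S_Y$ and $P_Y=S_Y\cap\tilde P$ are subgroups of $H$.

\begin{claim}\rm
The quotient $\tilde P/W$ is $\tilde V$ also in $H$, and the two groups on the set $\tilde P$ are isomorphic by a map inducing the identity on $\tilde V$.
\end{claim}
The subgroups $P_Y$ with $\dim Y=1$ show that $W$ has the same cosets in both groups, and that each non-trivial coset has order $2$. Those with $\dim Y=2$ show that the cosets are added in the same way.

Squares in $\tilde P$ are given by $\tilde Q$ in both groups. So $(gw)^2=g^2$ in $H$ for all $g\in\tilde P$ and $w\in W$, which means that $W$ is central in $\tilde P$ also in $H$. Thus $\tilde Q$ is quadratic for the addition which $W$ inherits from $H$.

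Let $\mu:W\to\F_2$ be linear for that addition. Then $\mu\tilde Q$ is a quadratic form constant on the fibres of $\tilde Q$. By (G3) and surjectivity, $\mu$ is linear for the original addition too. Since such $\mu$ separate points, the two additions coincide. So the two groups on $\tilde P$ are central extensions of $\tilde V$ by $W$ with the same squaring map, and the claim follows.

\begin{claim}\rm
$U_i'\cong U_i$ as modules for $\tilde V\times D_i$, up to an automorphism of $D_i$.
\end{claim}
By symmetry, let $i=1$. The members of $\D_1$ are listed without repetition by the conjugates $D_1^u$, $u\in U_1$, in $G$. They are also so listed by the conjugates $D_1^{u'}$, $u'\in U_1'$, in $H$. This defines a bijection $\beta:U_1\to U_1'$ with $\beta(0)=0$.

Let $0\ne y\in\tilde V$ and $Y=\langle y\rangle$. We have $S_Y=U_1\rtimes P_Y$ in $G$. In $H$ the subgroup $S_Y$ contains $U_1'$ and $P_Y$, so $S_Y=U_1'\rtimes P_Y$ by order. For $u_1,u_2\in U_1$, consider
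\[S_Y\cap S(D_1^{u_1})\cap S(D_1^{u_2}).\]
Computed in $G$, this set is $P_Y^{u_1}\cap P_Y^{u_2}$. So it has size $2|W|$ exactly when $y$ fixes $u_1-u_2$. Computed in $H$, it has size $2|W|$ exactly when $y$ fixes $\beta(u_1)-\beta(u_2)$. Hence Lemma \ref{rigid} applies and proves the claim.

\smallskip
Claims 2, 3 and 4 together give $H\cong G$.
\end{proof}

\subsection{The Main Theorem}

\begin{proof}[Proof of the Main Theorem]
By Proposition \ref{almost}, we may assume that $P$ is generic and that $n=d+e$ is large. Admissibility gives $n/1.55\le d\le3n/4$ and $d-e\ge0.29\,n$.

$(i)$ By (G1), $Q$ has at least $2^{d-e-1}\ge|P|^{1/4}$ zeros $a$. The groups $P_a$ are pairwise non-isomorphic by Lemma \ref{distinct}. They have the same power graph by Lemma \ref{twist}, with $M=1$.

$(ii)$ If $\log|M|\le\sqrt n/9$, then $(\log|M|)^2\le n/81\le d/50$, and Theorem \ref{lower} applies.

$(iii)$ Theorem \ref{upper} gives a recognizable extension with $\log|M|\le24\sqrt{2d}+30\le30\sqrt n$.
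\end{proof}

\begin{corollary}\label{count}
Let $\pi(N)$ be the number of isomorphism classes of power graphs with at most $N$ vertices. Then $r(N)/g(N)\to0$, while
\[\log r(N)\sim\log\pi(N)\sim\log g(N)\sim\tfrac2{27}(\log N)^3.\]
More precisely, $\log r(N)\ge\frac2{27}(\log N)^3-O((\log N)^{5/2})$.
\end{corollary}
\begin{proof}
The first assertion follows from part $(i)$ of the Main Theorem. The centralizer of a Sylow $3$-subgroup of $G(P)$ is $P\times C_2^2\times C_3^2$. By the Krull--Schmidt theorem, $G(P)$ therefore determines $P$. Take $n=\lfloor\log N-30\sqrt{\log N}\rfloor$. By Theorem \ref{upper}, $r(N)$ is at least the number of generic groups of order $2^n$, and Proposition \ref{almost} gives the lower bound. Finally $r(N)\le\pi(N)\le g(N)$, and we use \eqref{HSP}.
\end{proof}

\section{Groups with trivial centre}\label{sec-prod}

Direct factors of coprime orders can be read from the power graph \cite{FQRR}. For centreless groups no hypothesis on the orders is needed.

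\begin{theorem}\label{product}
Let $G=Y\times Z$ have trivial centre, and let $H$ be a companion of $G$. Then the sets $Y$ and $Z$ are subgroups of $H$, and $H=Y\times Z$.
\end{theorem}
\begin{proof}
For a prime $p$ and a subset $X$, write $X_p$ and $X_{p'}$ for the sets of $p$-elements and $p'$-elements of $X$. For $x\in G_p$, let $x^\perp$ be the set of $p'$-elements commuting with $x$. It is the same in $G$ and $H$.

No non-trivial element of $Y_p$ centralizes $Y_{p'}$. Otherwise the normal subgroup $C_Y(Y_{p'})$ would meet the centre of a Sylow $p$-subgroup of $Y$, giving a non-trivial central element. The same holds for $Z$. Moreover, $x^\perp$ is the product in $G$ of $x^\perp\cap Y$ and $x^\perp\cap Z$. We deduce the following facts, which also hold with $Y$ and $Z$ exchanged:
\begin{enumerate}
\item[(1)] $Y_p=\{x\in G_p: Z_{p'}\subseteq x^\perp\}$;
\item[(2)] $x^\perp$ is determined by its intersections with $Y$ and $Z$;
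\item[(3)] $x\in Z_p$ if and only if $x^\perp$ is maximal among the sets $x_1^\perp$, $x_1\in G_p$, having the same intersection with $Z$.
\end{enumerate}

From now on we compute in $H$. Conjugation by $y\in Y_p$ fixes $Z_{p'}$ pointwise. By (3) it preserves $Z_p$, and by (2) we have $(z^y)^\perp=z^\perp$ for all $z\in Z_p$. Hence it preserves $Z$ and, by (1), also $Y$. The same holds with $Y$ and $Z$ exchanged.

So $K=\langle Y_p\rangle$ and $L=\langle Z_p\rangle$ normalize each other. By (1), their sets of $p$-elements are $Y_p$ and $Z_p$. Thus $D=K\cap L$ is a $p'$-group containing $[K,L]$. For $z\in Z_p$ and $\delta\in D\le K$, we have $(z^\delta)^\perp=z^\perp$. Hence $C_D(z)$ is normal in $D$, and likewise so is $C_D(y)$ for $y\in Y_p$.

Fix $y\in Y_p$ and $z\in Z_p$. By Sylow's theorem in $\langle y,z\rangle D$, some $D$-conjugate $y_0\in Y_p$ of $y$ commutes with $z$. Put $R=\langle y_0\rangle\times\langle z\rangle$. The element $y_0^iz^j$ has the same centralizer in $Y_{p'}$ as $y_0^i$, and the same centralizer in $Z_{p'}$ as $z^j$. By (2),
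\[(y_0^iz^j)^\perp=(y_0^i)^\perp\cap(z^j)^\perp.\]
So, for $u\in D$, the group $C_R(u)$ is the product of a subgroup of $\langle y_0\rangle$ and a subgroup of $\langle z\rangle$. If $R/C_R(u)$ is cyclic, then $u$ is therefore centralized by $y_0$ or by $z$. Since the abelian group $R$ acts coprimely on $D$, such elements $u$ generate $D$ \cite[Section 8.3]{KS}. Hence $D=C_D(y_0)C_D(z)$. It follows that $y$ is conjugate to $y_0$ under $C_D(z)$, and so $y$ commutes with $z$.

We have shown that $\langle Y\rangle$ centralizes $\langle Z\rangle$. By (1), every element of prime power order of $\langle Y\rangle$ lies in $Y$. Thus $\langle Y\rangle=Y$, and similarly $\langle Z\rangle=Z$.
\end{proof}

\begin{corollary}
A direct product of centreless recognizable groups is recognizable. In particular, every direct product of non-abelian simple groups is recognizable.
\end{corollary}
\begin{proof}
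By Theorem \ref{product}, a companion of the product is a direct product of companions of the factors. Simple groups are recognizable \cite{MRS,VGM}.
\end{proof}

Piwek \cite{Piw} used direct products to construct a solvable and a non-solvable group with the same number of elements of each order. Theorem \ref{product} shows that, for centreless groups, forming direct products creates no new coincidences of power graphs. We have not been able to settle the corresponding question in general.

\begin{Prob}
Can a solvable and a non-solvable finite group have isomorphic power graphs?
\end{Prob}

\end{document}
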